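\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Xv}{\vec{\mathcal{X}}}
\newcommand{\Xh}{\widehat{\mathcal{X}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
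\setlist[enumerate]{label=(\alph*)}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}
\title[Existence without precovers and a converse]{\MakeLowercase{\textit{d}}-Auslander-Reiten sequences in subcategories: existence without precovers and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a finite dimensional algebra and $\X\subseteq\mmod\Phi$ an additive subcategory. Suppose that $\X$ is closed under $d$-extensions and precovering in a $d$-cluster tilting subcategory. Fedele proved that each indecomposable $X\in\X$ with $\Ext^d_\Phi(X,\X)\neq0$ is then the right end term of a $d$-Auslander-Reiten sequence
\[0\to\sigma X\to X^1\to\cdots\to X^d\to X\to0\]
in $\X$. We remove the precovering hypothesis and replace the ambient subcategory by the condition that $\X$ is $d$-rigid. The sequence still exists, in a canonical category of direct limits of objects of $\X$. Either all of $\sigma X,X^1,\dots,X^d$ are finite dimensional or none is, and the first case occurs precisely when $\X$ itself has such a sequence.

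We also prove a converse: a functorially finite subcategory has $d$-Auslander-Reiten sequences if and only if it is $d$-rigid and closed under $d$-extensions. For $d=1$, this is a converse of the theorem of Auslander and Smal\o.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $k$ is a field, $\Phi$ is a finite dimensional $k$-algebra and $d\geq1$ is an integer. We write $\Mod\Phi$ for the category of all right $\Phi$-modules and $\mmod\Phi$ for that of the finite dimensional ones.

\subsection{Classic background ($d=1$ case).}
Auslander and Smal{\o} showed in \cite[Theorem 2.4]{AS} that a functorially finite, extension closed subcategory of $\mmod\Phi$ has Auslander-Reiten sequences of its own. Kleiner gave a one-sided version in \cite[Corollary 2.8]{K}.

\textbf{Theorem A (Kleiner).}
{\em Let $\X\subseteq\mmod\Phi$ be a precovering, extension closed additive subcategory. Each indecomposable $X\in\X$ with $\Ext^1_\Phi(X,\X)\neq0$ is the right end term of an Auslander-Reiten sequence in $\X$, whose left end term is a direct summand of the $\X$-cover of $D\Tr X$.}

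The complementary summand is Ext-injective in $\X$, see \cite{KP}. Liu, Ng and Paquette \cite{LNP} replaced the precovering hypothesis by a necessary and sufficient condition, the existence of an injectively stable precover of $D\Tr X$. In another direction, Krause \cite{Kr} used flat covers to construct right almost split morphisms whose source may be infinite dimensional; see also \cite{KS}.

\subsection{Higher background.}
Iyama \cite{I} introduced $d$-cluster tilting subcategories and their $d$-Auslander-Reiten sequences. The higher form of Theorem A is the following, see \cite[Theorem 5.15(b)]{F}.

\textbf{Theorem B (Fedele).}
{\em Let $\F\subseteq\mmod\Phi$ be $d$-cluster tilting, and let $\X$ be an additive subcategory of $\F$ which is precovering and closed under $d$-extensions. Each indecomposable $X\in\X$ with $\Ext^d_\Phi(X,\X)\neq0$ is the right end term of a $d$-Auslander-Reiten sequence in $\X$. Its left end term $\sigma X$ is the only indecomposable summand of the $\X$-cover of $D\Tr_dX$ with $\Ext^d_\Phi(X,\sigma X)\neq0$.}

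Later work treats $d$-exangulated categories. He, Hu, Zhang and Zhou \cite{HHZZ} prove existence for locally finite ones. He, He and Zhou \cite{HHZ} show that, in the Ext-finite Krull-Schmidt case, existence at $X$ is equivalent to representability of the dual of the extension functor of $X$ on the costable category. Kvamme \cite{Kv} studies closure under $d$-extensions for arbitrary $d$-rigid subcategories, and we adopt this generality. The existence results just mentioned all need a finiteness or representability condition, and all take the extension structure as given.

\subsection{This paper ($d\geq1$ case).}
Let $\Xv$ be the category of direct limits of objects of $\X$, and let $\Xh\subseteq\Xv$ consist of the objects which are pure-injective relative to $\Xv$, see Definition \ref{def_hat}. The finite dimensional modules in $\Xh$ are exactly those in $\X$. Our first result has no finiteness hypothesis.

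\textbf{Theorem \ref{thm_exist}.}
{\em Let $\X\subseteq\mmod\Phi$ be an additive subcategory which is $d$-rigid and closed under $d$-extensions. Let $X\in\X$ be indecomposable with $\Ext^d_\Phi(X,\X)\neq0$.
\begin{enumerate}
\item Up to isomorphism, there is exactly one $d$-Auslander-Reiten sequence in $\Xh$ ending at $X$, say
\[\xi:\ 0\to\sigma X\to X^1\to\cdots\to X^d\to X\to0.\]
\item The source of the $\Xv$-cover of $D\Tr_dX$ is $\sigma X\oplus Y'$, with $\Ext^d_\Phi(\X,Y')=0$.
\end{enumerate}}

The second result decides when this sequence lies in $\X$.

\textbf{Theorem \ref{thm_finite}.}
{\em In the same situation, the following are equivalent:
\begin{enumerate}
\item there is a $d$-Auslander-Reiten sequence in $\X$ ending at $X$,
\item there is a right almost split morphism in $\X$ ending at $X$,
\item at least one of $\sigma X,X^1,\dots,X^d$ is finite dimensional,
\item all of $\sigma X,X^1,\dots,X^d$ are finite dimensional,
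\item $D\Tr_dX$ has an injectively stable $\X$-precover.
\end{enumerate}
When they hold, the sequence in {\rm(a)} is isomorphic to $\xi$.}

Theorem B is a special case, see Corollary \ref{cor_precover}. The third result shows that, for functorially finite subcategories, the two hypotheses we have kept are necessary.

\textbf{Theorem \ref{thm_converse}.}
{\em For a functorially finite additive subcategory $\X\subseteq\mmod\Phi$, the following are equivalent:
\begin{enumerate}
\item $\X$ is $d$-rigid and closed under $d$-extensions,
\item each indecomposable $X\in\X$ with $\Ext^i_\Phi(X,\X)\neq0$ for some $1\leq i\leq d$ is the right end term of a $d$-Auslander-Reiten sequence in $\X$,
\item each indecomposable $X\in\X$ with $\Ext^i_\Phi(\X,X)\neq0$ for some $1\leq i\leq d$ is the left end term of a $d$-Auslander-Reiten sequence in $\X$.
\end{enumerate}}

We do not know an earlier statement of this converse, even for $d=1$. The idea of controlling exactness through simple functors appears in Enomoto's classification of exact structures \cite{En} and in Iyama's criteria for cluster tilting \cite{I2}.

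For $d=1$, Theorem \ref{thm_exist} is close to \cite{Kr,KS}, and we claim no priority. For $d\geq2$ there are two new difficulties. The category $\Xv$ need not be $d$-rigid (compare \cite{FN}), and an ordinary pushout of a sequence in $\X$ may leave $\Xv$. Lemma \ref{lem_rigid} and Proposition \ref{prop_realise} deal with these. In Theorem \ref{thm_finite}, the equivalence of (a), (b) and (e) is a variant of the criteria in \cite{LNP,HHZ}. The new part is the dichotomy given by (c) and (d).

Iyama asked whether every $d$-cluster tilting subcategory with $d\geq2$ has an additive generator, see \cite{FN}. We do not answer this. When $\F$ has one, all its additive subcategories are functorially finite. Our main gain in that case is Theorem \ref{thm_converse}, which turns Theorem B into an equivalence. Once $\F$ is dropped, both alternatives of Theorem \ref{thm_finite} occur for every $d$.

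Section \ref{sec_def} fixes definitions and recalls some facts on functors. Section \ref{sec_ext} studies $d$-extensions in $\Xv$. Sections \ref{sec_exist}, \ref{sec_finite} and \ref{sec_converse} prove the three theorems in turn. Section \ref{sec_example} gives, for each $d$, one subcategory in which both alternatives occur.

\section{Definitions and functors on $\X$}\label{sec_def}

\begin{notation}
Additive subcategories are full and closed under isomorphisms, finite sums and summands. We omit the subscript $\Phi$ from $\Hom$ and $\Ext$. We put $D=\Hom_k(-,k)$ and $D\Tr_d=D\Tr\Omega^{d-1}$, using minimal projective resolutions. An exact sequence and its Yoneda class are denoted by the same letter. The pushout and pullback of a class $\eta$ are written $u\eta$ and $\eta f$. Precovers, covers, almost split morphisms and the radical have their usual meaning, see \cite{F}.
\end{notation}

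\begin{defn}
Let $\C$ be an additive subcategory of an abelian category. Consider exact sequences with terms in $\C$ of the form
\begin{equation}\label{eq_seq}
\delta:\ 0\to C^0\xrightarrow{\delta^0}C^1\xrightarrow{\delta^1}\cdots\to C^d\xrightarrow{\delta^d}C^{d+1}\to0.
\end{equation}
We say that such a sequence \emph{realises} its class in $\C$.
\begin{enumerate}
\item $\C$ is \emph{$d$-rigid} if $\Ext^i(\C,\C)=0$ for $0<i<d$.
\item $\C$ is \emph{closed under $d$-extensions} if every class in $\Ext^d(C,C')$ with $C,C'\in\C$ is realised in $\C$.
\item $\delta$ is \emph{$d$-exact in $\C$} if, for $C\in\C$, the complexes $\Hom(C,\delta)$ and $\Hom(\delta,C)$ are exact except possibly at their last terms, see \cite{J}.
\item $\delta$ is a \emph{$d$-Auslander-Reiten sequence in $\C$} if it is $d$-exact in $\C$, the morphism $\delta^0$ is left almost split in $\C$, the morphism $\delta^d$ is right almost split in $\C$, and $\delta^1,\dots,\delta^{d-1}$ are radical.
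\end{enumerate}
\end{defn}

In (d), the end terms have local endomorphism rings, so $\delta^0$ and $\delta^d$ are radical too.

\begin{lemma}\label{lem_shift}
Let $\cdots\to B_1\to B_0\to0$ be exact and let $i\geq1$. Suppose that $\Ext^j(B_l,Y)=0$ for all $l$ and $0<j<i$. Then $\Hom(B_\bullet,Y)$ has no cohomology in degrees at most $i$, and its cohomology in degree $i+1$ is the kernel of $\Ext^i(B_0,Y)\to\Ext^i(B_1,Y)$.
\end{lemma}

\begin{proof}
Let $K_l$ be the image of $B_l\to B_{l-1}$, so that $K_1=B_0$. The cohomology in degree $i+1$ is the kernel of $\Ext^1(K_i,Y)\to\Ext^1(B_i,Y)$. For $i=1$ this is the stated kernel. For $i\geq2$ it is $\Ext^1(K_i,Y)\cong\cdots\cong\Ext^{i-1}(K_2,Y)$, which is again the stated kernel. The lower degrees follow from left exactness and from the same computation for smaller $i$.
\end{proof}

For $\delta$ as in \eqref{eq_seq}, the lemma and its dual give exact sequences
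\begin{align}
0\to\Hom(B,C^0)\to\cdots\to\Hom(B,C^{d+1})&\to\Ext^d(B,C^0)\to\Ext^d(B,C^1),\label{eq_cov}\\
0\to\Hom(C^{d+1},B)\to\cdots\to\Hom(C^0,B)&\to\Ext^d(C^{d+1},B)\to\Ext^d(C^d,B),\label{eq_contra}
\end{align}
with connecting maps $f\mapsto\delta f$ and $u\mapsto u\delta$. The first needs $\Ext^j(B,C^l)=0$ and the second needs $\Ext^j(C^l,B)=0$, for all $l$ and $0<j<d$. In particular, $d$-exactness is automatic when $\C$ is $d$-rigid. A $d$-cluster tilting subcategory is closed under $d$-extensions by \cite[Appendix A]{I}, so for its subcategories our definitions agree with those of \cite{F}.

\begin{notation}
Let $\X\subseteq\mmod\Phi$ be an additive subcategory. An \emph{$\X$-module} is a contravariant $k$-linear functor from $\X$ to vector spaces. Put $h_M=\Hom(-,M)|_\X$ for $M\in\Mod\Phi$. For indecomposable $W\in\X$, put
\[S_W=h_W/\rad(-,W),\qquad S^W=\Hom(W,-)|_\X/\rad(W,-).\]
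For a covariant functor $L$ on $\X$, the tensor product over $\X$ is the colimit preserving functor $-\otimes L$ with $h_W\otimes L=L(W)$ for $W\in\X$. Its derived functors are $\Tor_i(-,L)$. We write $\iota:\X\to\Mod\Phi$ for the inclusion. An $\X$-module $G$ is \emph{cotorsion} if $\Ext^1(F,G)=0$ for all flat $\X$-modules $F$.
\end{notation}

We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item The category $\Xv$ is closed under sums, summands and direct limits, and $\Xv\cap\mmod\Phi=\X$. The functor $h$ is an equivalence from $\Xv$ to the flat $\X$-modules, with quasi-inverse $-\otimes\iota$, see \cite{CB}. Moreover, $\Hom(h_N,h_M)=\Hom(N,M)$ for $N\in\Xv$ and any $M$.
\item Every $\X$-module has a flat cover, see \cite{BEE,EB}. It is an epimorphism, with cotorsion kernel by Wakamatsu's Lemma. Any flat precover is the direct sum of a flat cover and a zero morphism. By (F1), every $\Phi$-module has an $\Xv$-cover.
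\item An $\X$-module $G$ with finite dimensional values is cotorsion, because $\Ext^1(F,G)=D\Tor_1(F,DG)$. Hence every epimorphism $h_W\to G$ with $W\in\X$ is a flat precover.
\item For $X\in\mmod\Phi$, the functors $\Ext^i(X,-)$ preserve direct limits. There is an epimorphism $\Hom(M,D\Tr_dX)\to D\Ext^d(X,M)$, natural in $M\in\Mod\Phi$, whose kernel consists of the morphisms factoring through an injective. This is the Auslander-Reiten formula for $\Omega^{d-1}X$, see \cite{Kr2}.
\end{enumerate}

\begin{defn}\label{def_hat}
We let $\Xh$ be the full subcategory of those $N\in\Xv$ for which $h_N$ is cotorsion.
\end{defn}

This is an additive subcategory, and $\Xh\cap\mmod\Phi=\X$ by (F1) and (F3).

\section{$d$-extensions in $\Xv$}\label{sec_ext}

\begin{setup}\label{setup}
In Sections \ref{sec_ext} to \ref{sec_finite}, the additive subcategory $\X\subseteq\mmod\Phi$ is $d$-rigid and closed under $d$-extensions.
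\end{setup}

\begin{lemma}\label{lem_rigid}
For $0<i<d$, we have $\Ext^i(\X,\Xv)=0$ and $\Ext^i(\Xv,\Xh)=0$. In particular, $\Xh$ is $d$-rigid.
\end{lemma}

\begin{proof}
The first claim follows from (F4). Let $M\in\Xv$ and $N\in\Xh$. Choose an epimorphism $h_B\to h_M$, where $B$ is a direct sum of objects of $\X$. Its kernel is flat, so it is $h_{M'}$ for some $M'\in\Xv$. Since $h_M$ is flat, tensoring with $\iota$ gives an exact sequence $0\to M'\to B\to M\to0$.

By the first claim, $\Ext^i(B,N)=0$ for $0<i<d$. The map $\Hom(B,N)\to\Hom(M',N)$ is surjective because $h_N$ is cotorsion. This settles $i=1$. For $1<i<d$, the group $\Ext^i(M,N)$ is a quotient of $\Ext^{i-1}(M',N)$, and we conclude by induction.
\end{proof}

Realisations in $\X$ are not functorial, so we cannot simply take their direct limit. We take the limit of functorial sequences whose terms lie outside $\Xv$, and then correct the terms.

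\begin{proposition}\label{prop_realise}
For $X\in\X$ and $N\in\Xv$, every $\eta\in\Ext^d(X,N)$ is realised in $\Xv$.
\end{proposition}

\begin{proof}
For a module $M$, let $IM=\Hom_k(\Phi,M)$. This is injective and contains $M$ naturally. Put $QM=IM/M$. Both $I$ and $Q$ preserve direct limits. The class $\eta$ is represented by a morphism $c:X\to Q^dN$. Pulling back
\[0\to N\to IN\to IQN\to\cdots\to IQ^{d-1}N\to Q^dN\to0\]
along $c$ gives an exact sequence with class $\eta$:
\[\alpha:\ 0\to N\to A^1\to\cdots\to A^d\to X\to0.\]
Write $N=\varinjlim N_j$ with $N_j\in\X$. After passing to a cofinal set of indices, $c$ comes from compatible morphisms $c_j:X\to Q^dN_j$. Then $\alpha=\varinjlim\alpha_j$, where $\alpha_j$ is constructed from $c_j$ in the same way. Let $\eta_j$ be the class of $\alpha_j$. Let $A$ and $A_j$ be the complexes of middle terms of $\alpha$ and $\alpha_j$, placed in degrees $1,\dots,d$.

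Choose a realisation $\delta_j$ of $\eta_j$ in $\X$. By injectivity, the identity of $N_j$ extends to a chain map from $\delta_j$ to $N_j\to IN_j\to\cdots\to Q^dN_j$. Its last component represents $\eta_j$, so it differs from $c_j$ by a morphism factoring through $IQ^{d-1}N_j$. After adjusting the component in degree $d$, we may assume the last component is $c_j$. This gives a chain map $\delta_j\to\alpha_j$ which is the identity on both end terms.

The complexes $h_{\delta_j}$ and $h_{\alpha_j}$ are exact except at $h_X$, and in both the image in $h_X$ is $\{f\mid\eta_jf=0\}$. For $\delta_j$ this is \eqref{eq_cov}. For $\alpha_j$ it follows from $\Ext^1(-,Q^lN_j)=\Ext^{l+1}(-,N_j)$ and $d$-rigidity. So $h_{\delta_j}\to h_{\alpha_j}$ is a quasi-isomorphism. Its end components are identities, so its restriction to the middle terms is also a quasi-isomorphism. The same holds for $\delta_j\to\alpha_j$ itself. Since the middle terms of $h_{\delta_j}$ are projective, we obtain:
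\begin{enumerate}[label=(\roman*)]
\item $H^i(h_{A_j}\otimes^{\mathbf L}L)=0$ for all $i\leq0$ and all covariant functors $L$,
\item the natural morphism $h_{A_j}\otimes^{\mathbf L}\iota\to A_j$ is a quasi-isomorphism.
\end{enumerate}
Both properties pass to direct limits, so they hold for $A$.

Take a projective resolution $P\to h_A$ with $P^i=0$ for $i>d$. Let $F^1$ be the cokernel of $P^0\to P^1$. Then $P^{\leq1}$ is a projective resolution of $F^1$, and $\Tor_1(F^1,L)=H^0(P\otimes L)=0$ by (i). Hence $F^1\to P^2\to\cdots\to P^d$ is a complex of flat modules with a quasi-isomorphism to $h_A$. By (F1), this comes from a chain map $N^\bullet\to A$ with $N^1,\dots,N^d\in\Xv$. By (ii), that chain map is a quasi-isomorphism. We thus get an exact sequence
\[0\to N\to N^1\to\cdots\to N^d\to X\to0\]
with a chain map to $\alpha$ which is the identity on the end terms. It realises $\eta$.
\end{proof}

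\section{$d$-Auslander-Reiten sequences in $\Xh$}\label{sec_exist}

In this section and the next, $X\in\X$ is indecomposable and $\Ext^d(X,\X)\neq0$. We put $G=D\Ext^d(X,-)|_\X$ and choose a flat cover $h_Z\to G$, with $Z\in\Xv$. Both $G$ and the kernel of the cover are cotorsion, so $Z\in\Xh$.

The next proof adapts the minimality and simple socle arguments of \cite{K} and \cite[Section 5]{F}.

\begin{lemma}\label{lem_class}
There is a non-zero class $\epsilon\in\Ext^d(X,Z)$ such that:
\begin{enumerate}
\item $\epsilon f=0$ for every $f:W\to X$ in $\X$ which is not a split epimorphism,
\item $u\epsilon=0$ for every $u:Z\to N$ in $\Xv$ which is not a split monomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N\in\Xv$ we have $\Hom(h_N,G)=D\Ext^d(X,N)$. Indeed, this is Yoneda's Lemma for $N\in\X$, and both sides turn direct limits into inverse limits. So the cover corresponds to a linear form $\lambda$ on $\Ext^d(X,Z)$, which is non-zero as $G\neq0$. The precover property says that each linear form on $\Ext^d(X,N)$ is $\lambda(g\,\cdot\,)$ for some $g:N\to Z$. Minimality says that each $g\in\End Z$ with $\lambda(g\,\cdot\,)=\lambda$ is invertible. We deduce:
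\begin{itemize}
\item[$(*)$] If $u:Z\to N$ is a morphism in $\Xv$ and $\lambda$ vanishes on the kernel of $\Ext^d(X,u)$, then $u$ is a split monomorphism.
\end{itemize}
For in that case $\lambda=\mu(u\,\cdot\,)$ for some linear form $\mu$. Writing $\mu=\lambda(g\,\cdot\,)$, we see that $gu$ is invertible. Next we claim:
\begin{itemize}
\item[$(**)$] If $W\in\X$ and $\eta\in\Ext^d(W,Z)$ satisfy $\lambda(\eta r)=0$ for all $r:X\to W$, then $\eta=0$.
\end{itemize}
By Proposition \ref{prop_realise}, $\eta$ has a realisation in $\Xv$, with first morphism $u:Z\to N^1$ say. By Lemma \ref{lem_rigid} and \eqref{eq_cov}, the kernel of $\Ext^d(X,u)$ is $\eta\Hom(X,W)$. So $u$ is a split monomorphism by $(*)$, and $u\eta=0$ gives $\eta=0$.

Let $\Delta=\End X$, a finite dimensional local algebra. By $(**)$, the map $\eta\mapsto\lambda(\eta\,\cdot\,)$ embeds the non-zero right $\Delta$-module $\Ext^d(X,Z)$ into $D\Delta$. So this module is finite dimensional with simple socle. Let $\epsilon$ generate the socle.

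If $f$ is as in (a), then $fr\in\rad\Delta$ for all $r:X\to W$. Hence $\epsilon fr=0$, and $\epsilon f=0$ by $(**)$. For (b), suppose $u\epsilon\neq0$. Then the kernel of $\Ext^d(X,u)$ is a submodule not containing the socle, so it is zero. By $(*)$, $u$ is a split monomorphism.
\end{proof}

\begin{lemma}\label{lem_unique}
Let $\xi$ be a $d$-Auslander-Reiten sequence in $\Xh$ ending at $X$. Let $\delta$ be an exact sequence as in \eqref{eq_seq}, with terms in $\Xh$ and ending at $X$, such that $\delta^d$ is right almost split in $\Xh$. Then $\xi$ is a direct summand of $\delta$. If all morphisms of $\delta$ are radical, then $\xi\cong\delta$.
\end{lemma}

\begin{proof}
The morphisms $\xi^d$ and $\delta^d$ factor through each other. By Lemma \ref{lem_rigid} and \eqref{eq_cov}, we get chain maps $\xi\to\delta\to\xi$ which are the identity on $X$. Let $\phi$ be their composite. Again by \eqref{eq_cov}, $1-\phi$ is null-homotopic. All morphisms of $\xi$ are radical, so the components of $1-\phi$ are radical and $\phi$ is invertible. If all morphisms of $\delta$ are radical, the other composite is invertible for the same reason.
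\end{proof}

\begin{theorem}\label{thm_exist}
Let $\X$ be as in Setup \ref{setup}, and let $X\in\X$ be indecomposable with $\Ext^d(X,\X)\neq0$.
\begin{enumerate}
\item Up to isomorphism, there is exactly one $d$-Auslander-Reiten sequence in $\Xh$ ending at $X$, say
\[\xi:\ 0\to\sigma X\xrightarrow{\xi^0}X^1\xrightarrow{\xi^1}\cdots\to X^d\xrightarrow{\xi^d}X\to0.\]
\item The source of the $\Xv$-cover of $D\Tr_dX$ is $\sigma X\oplus Y'$, with $\Ext^d(\X,Y')=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Proposition \ref{prop_realise}, $\epsilon$ has a realisation $\delta$ in $\Xv$. By \eqref{eq_cov} and Lemma \ref{lem_class}(a), the complex $h_\delta$ is a flat resolution of $S_X$. Therefore $S_X$ has flat dimension at most $d+1$. Since $\delta$ is exact, also $\Tor_i(S_X,\iota)=0$ for all $i\geq0$.

Put $K^d=\rad(-,X)$. For $i=d,\dots,1$, choose a flat cover $h_{X^i}\to K^i$ and call its kernel $K^{i-1}$. All $K^i$ are cotorsion by (F2) and (F3), so $X^1,\dots,X^d\in\Xh$. By the bound on the flat dimension, $K^0$ is flat. So $K^0=h_{X^0}$ with $X^0\in\Xh$. We obtain a complex
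\[\xi:\ 0\to X^0\xrightarrow{\xi^0}X^1\to\cdots\to X^d\xrightarrow{\xi^d}X\to0.\]
Its homology is $\Tor_*(S_X,\iota)$, so it is exact. It is $d$-exact in $\Xh$ by Lemma \ref{lem_rigid}.

If $f:N\to X$ in $\Xv$ is not a split epimorphism, then $h_f$ has image in $K^d$, so $f$ factors through $\xi^d$. As $\xi^d$ is not a split epimorphism, it is right almost split in $\Xv$. In particular, the class $\xi$ is non-zero by \eqref{eq_cov}.

For $1\leq i\leq d$, the morphism $\xi^i$ is right minimal and $\xi^i(1-\xi^{i-1}s)=\xi^i$ for every $s:X^i\to X^{i-1}$. Hence $\xi^0,\dots,\xi^{d-1}$ are radical.

Lifting successively through the flat covers gives a chain map $\delta\to\xi$ which is the identity on $X$. Its first component $u:Z\to X^0$ satisfies $u\epsilon=\xi\neq0$. By Lemma \ref{lem_class}(b), we may write $X^0=Z\oplus Z'$ with $u$ the inclusion. The projection $q:X^0\to Z'$ satisfies $q\xi=0$, so it factors through $\xi^0$ by \eqref{eq_contra}. Thus $\xi^0|_{Z'}$ is both radical and a split monomorphism, which forces $Z'=0$.

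So $X^0=Z$ and $\xi$ realises $\epsilon$. Since $\xi^0\epsilon=0\neq\epsilon$, the morphism $\xi^0$ is not a split monomorphism. By Lemma \ref{lem_class}(b) and \eqref{eq_contra}, it is left almost split in $\Xh$. This proves existence, with $\sigma X=Z$. Uniqueness follows from Lemma \ref{lem_unique}.

(b) Let $g:Y\to D\Tr_dX$ be an $\Xv$-cover. By (F4), the composite $h_Y\to h_{D\Tr_dX}\to G$ is a flat precover. So $Y=Z\oplus Y'$, where the composite vanishes on $h_{Y'}$. By (F4), this means that $g|_{Y'}$ factors through an injective module.

Let $W\in\X$ and $\eta\in\Ext^d(W,Y')$. Realise $\eta$ in $\Xv$, with first morphism $v:Y'\to N^1$. As $v$ is a monomorphism, $g|_{Y'}$ extends along $v$. The extension factors through $g$, so $g|_{Y'}=gsv$ for some $s:N^1\to Y$. Let $\phi\in\End Y$ be the inclusion on $Z$ and $sv$ on $Y'$. Then $g\phi=g$, so $\phi$ is invertible. Hence $v$ is a split monomorphism, and $v\eta=0$ gives $\eta=0$.
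\end{proof}

\section{When the sequence lies in $\X$}\label{sec_finite}

Following \cite{LNP}, a morphism $g:W\to M$ with $W\in\X$ is an \emph{injectively stable $\X$-precover} if every morphism from an object of $\X$ to $M$ factors through $g$ modulo morphisms factoring through an injective.

\begin{theorem}\label{thm_finite}
In the situation of Theorem \ref{thm_exist}, the following are equivalent:
\begin{enumerate}
\item there is a $d$-Auslander-Reiten sequence in $\X$ ending at $X$,
\item there is a right almost split morphism in $\X$ ending at $X$,
\item at least one of $\sigma X,X^1,\dots,X^d$ is finite dimensional,
\item all of $\sigma X,X^1,\dots,X^d$ are finite dimensional,
\item $D\Tr_dX$ has an injectively stable $\X$-precover.
\end{enumerate}
When they hold, the sequence in {\rm(a)} is isomorphic to $\xi$.
\end{theorem}

\begin{proof}
Since $\Xh\cap\mmod\Phi=\X$, (d) implies (a). Clearly (a) implies (b).

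Let $W\to X$ be right almost split in $\X$. Then $h_W\to\rad(-,X)$ is an epimorphism, hence a flat precover by (F3). So $X^d$ is a summand of $W$, and (b) implies (c). This also shows that $W\to X$ is right almost split in $\Xv$. The last sentence of the theorem therefore follows from Lemma \ref{lem_unique}.

Assume (c). For some $1\leq i\leq d$, the kernel $K$ of $\xi^i$ is finite dimensional. Let $\kappa\in\Ext^{d+1-i}(X,K)$ be the class of
\[0\to K\to X^i\to\cdots\to X^d\to X\to0.\]
Then $\xi=\mu\kappa$ for some $\mu\in\Ext^{i-1}(K,\sigma X)$, where $\Ext^0=\Hom$. By (F4), $\mu=u\mu_0$ for some $Z_0\in\X$, $u:Z_0\to\sigma X$ and $\mu_0\in\Ext^{i-1}(K,Z_0)$. Put $\epsilon_0=\mu_0\kappa\in\Ext^d(X,Z_0)$. It is non-zero because $u\epsilon_0=\xi$.

Every $f:W\to X$ in $\X$ which is not a split epimorphism factors through $\xi^d$. So $\kappa f=0$, whence $\epsilon_0f=0$. By \eqref{eq_cov}, a realisation $\delta$ of $\epsilon_0$ in $\X$ ends in a morphism which is right almost split in $\X$, and hence in $\Xv$. By Lemma \ref{lem_unique}, $\xi$ is a summand of $\delta$. So (c) implies (d).

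Finally, by (F4), condition (e) says that there is an epimorphism $h_W\to G$ with $W\in\X$. If $\sigma X$ is finite dimensional, the flat cover $h_{\sigma X}\to G$ is one. Conversely, such an epimorphism is a flat precover by (F3), so $\sigma X$ is a summand of $W$. Thus (d) implies (e), and (e) implies (c).
\end{proof}

\begin{corollary}\label{cor_precover}
Suppose in addition that $D\Tr_dX$ has an $\X$-precover. Then $\xi$ is a $d$-Auslander-Reiten sequence in $\X$, and the source of the $\X$-cover of $D\Tr_dX$ is $\sigma X\oplus Y'$ with $\Ext^d(\X,Y')=0$.
\end{corollary}

\begin{proof}
Condition (e) holds. By (F3), the $\X$-cover is also an $\Xv$-cover, so Theorem \ref{thm_exist}(b) applies to it.
\end{proof}

A precovering subcategory of a $d$-cluster tilting subcategory is $d$-rigid and precovering in $\mmod\Phi$. So the corollary contains Theorem B.

\section{The converse}\label{sec_converse}

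We no longer assume Setup \ref{setup}. The following lemma is stated so that it also applies in Section \ref{sec_example}.

\begin{lemma}\label{lem_split}
Let $\C$ be a $d$-rigid additive subcategory of a $\Hom$-finite $k$-linear abelian category. Let $\eta\in\Ext^d(X,Y)$ with $X,Y\in\C$, and let
\[\beta:\ 0\to B\xrightarrow{b}B_d\to\cdots\to B_1\xrightarrow{a}X\to0\]
be exact with terms in $\C$, with $b$ radical and $\eta a=0$. Suppose that for each indecomposable summand $Z$ of $B$ there are $W\in\C$ and $0\neq\epsilon\in\Ext^d(W,Z)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $u\epsilon=0$ for each radical morphism $u$ in $\C$ starting at $Z$,
\item each $f:W\to X$ with $\eta f=0$ factors through $a$.
\end{enumerate}
Then $Y\cong B\oplus Y'$, and $\eta$ is realised by the direct sum of $\beta$ and the identity of $Y'$, placed in the first two positions.
\end{lemma}

\begin{proof}
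By \eqref{eq_contra}, $\eta=v\beta$ for some $v:B\to Y$. It is enough to show that $v$ is a split monomorphism. Suppose it is not. As $\C$ is Krull-Schmidt, there is a split monomorphism $u:Z\to B$ with $Z$ indecomposable and $vu$ radical. Take $W$ and $\epsilon$ for this $Z$.

By (i), $bu\epsilon=0$. So $u\epsilon=\beta f$ for some $f:W\to X$, by \eqref{eq_cov}. Then $\eta f=vu\epsilon=0$ by (i), so $f$ factors through $a$ by (ii). Hence $u\epsilon=\beta f=0$. This is impossible, since $u$ is a split monomorphism and $\epsilon\neq0$.
\end{proof}

\begin{theorem}\label{thm_converse}
For a functorially finite additive subcategory $\X\subseteq\mmod\Phi$, the following are equivalent:
\begin{enumerate}
\item $\X$ is $d$-rigid and closed under $d$-extensions,
\item each indecomposable $X\in\X$ with $\Ext^i(X,\X)\neq0$ for some $1\leq i\leq d$ is the right end term of a $d$-Auslander-Reiten sequence in $\X$,
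\item each indecomposable $X\in\X$ with $\Ext^i(\X,X)\neq0$ for some $1\leq i\leq d$ is the left end term of a $d$-Auslander-Reiten sequence in $\X$.
\end{enumerate}
\end{theorem}

\begin{proof}
The duality $D$ preserves (a) and exchanges (b) with (c). By Corollary \ref{cor_precover}, (a) implies (b). So assume (b).

Zero classes are always realised. We may thus assume that $\Ext^i(\X,\X)\neq0$ for some $1\leq i\leq d$, and we take the least such $i$. Let $0\neq\eta\in\Ext^i(X,Y)$ with $X,Y\in\X$. We must show that $i=d$ and that $\eta$ is realised in $\X$.

\emph{Step 1: a resolution.} Let $H$ be the image of the morphism
\[h_X\to\Ext^i(-,Y)|_\X,\qquad f\mapsto\eta f,\]
and let $U$ be its kernel. View $\eta$ as a class in $\Ext^1(X,\Omega^{1-i}Y)$, with middle term $A\in\mmod\Phi$. Then $U$ is the image of $h_A\to h_X$. Since $\X$ is precovering, $U$ is finitely generated and has a minimal projective resolution by representable functors. We obtain a complex
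\[\beta:\ \cdots\to B_2\to B_1\xrightarrow{a}B_0=X\to0\]
in $\X$ such that $h_\beta$ is a projective resolution of $H$, the image of $h_a$ is $U$, and $B_{j+1}\to B_j$ is radical for $j\geq1$.

\emph{Step 2: reduction to simple functors.} Let $L$ be a finitely presented covariant functor on $\X$. We claim:
\begin{itemize}
\item[$(\dagger)$] If $\Tor_j(H,L)\neq0$, there is a $d$-Auslander-Reiten sequence $\epsilon$ in $\X$ such that $\epsilon_j\neq0$ and the complex $L(\epsilon)$ has non-zero homology at $L(\epsilon_j)$.
\end{itemize}
Here $\epsilon_0,\dots,\epsilon_{d+1}$ are the terms of $\epsilon$ numbered from the right, and $\epsilon_j=0$ for $j>d+1$.

As $\X$ is preenveloping, it has weak cokernels. So $L$ has a minimal projective resolution with terms $\Hom(V_j,-)$, where $V_j\in\X$. Now $\Tor_j(H,L)$ is a subquotient of $H(V_j)$. If it is non-zero, some indecomposable summand $W$ of $V_j$ has $H(W)\neq0$. By minimality, $\Tor_j(S_W,L)=S_W(V_j)\neq0$. Moreover $\Ext^i(W,Y)\neq0$, so by (b) there is a $d$-Auslander-Reiten sequence $\epsilon$ in $\X$ ending at $W$. Since $h_\epsilon$ is a projective resolution of $S_W$, the homology of $L(\epsilon)$ is $\Tor_*(S_W,L)$. This proves $(\dagger)$.

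\emph{Step 3: three choices of $L$.} Since $\X$ is preenveloping, $\Hom(M,-)|_\X$ is finitely presented for every $M\in\mmod\Phi$. This covers $\iota=\Hom(\Phi,-)|_\X$. Cokernels of morphisms between such functors are also finitely presented. They include $S^Z$ for indecomposable $Z\in\X$, by using a left almost split morphism in $\mmod\Phi$. They also include $Dh_Y$, by using an injective copresentation of $Y$: for injective $I$, the functor $D\Hom(-,I)$ is represented by a projective module.

First take $L=\iota$. All $d$-Auslander-Reiten sequences are exact, so $(\dagger)$ gives $\Tor_j(H,\iota)=0$ for all $j\geq0$. Hence $\beta$ is exact.

Next take $L=Dh_Y$. By $d$-exactness, $D\Hom(\epsilon,Y)$ has no homology in degrees $j\leq d$. So $(\dagger)$ shows that $\Hom(\beta,Y)$ has no cohomology in those degrees. But $\eta a=0$ and $\eta\neq0$, so by Lemma \ref{lem_shift} and the choice of $i$ it has cohomology in degree $i+1$. Therefore $i=d$, and $\X$ is $d$-rigid.

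Finally take $L=S^Z$. For $j\geq2$ we have $\Tor_j(H,S^Z)=S^Z(B_j)$, which is non-zero precisely when $Z$ is a summand of $B_j$. By $(\dagger)$, $B_j=0$ for $j>d+1$. Also by $(\dagger)$, each indecomposable summand $Z$ of $B_{d+1}$ is the left end term of a $d$-Auslander-Reiten sequence $\epsilon$ in $\X$.

\emph{Step 4: conclusion.} The class of such an $\epsilon$ is non-zero by \eqref{eq_contra}. It satisfies condition (i) of Lemma \ref{lem_split}, because its first morphism is left almost split. Condition (ii) holds because $h_a$ has image $U$. So Lemma \ref{lem_split}, with $\C=\X$ and $B=B_{d+1}$, shows that $\eta$ is realised in $\X$.
\end{proof}

\begin{corollary}
Let $\F\subseteq\mmod\Phi$ be $d$-cluster tilting and let $\X$ be a functorially finite additive subcategory of $\F$. Then $\X$ is closed under $d$-extensions if and only if each indecomposable $X\in\X$ with $\Ext^d(X,\X)\neq0$ is the right end term of a $d$-Auslander-Reiten sequence in $\X$.
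\end{corollary}

\begin{proof}
Such an $\X$ is $d$-rigid and functorially finite in $\mmod\Phi$.
\end{proof}

\begin{remark}
In Theorem \ref{thm_converse}, it is not enough that $\X$ is precovering. Let $d=1$ and let $\Phi$ be the Kronecker algebra. Let $\X$ be the additive closure of the simple projective module and all preinjective modules. Each finite dimensional module receives non-zero morphisms from only finitely many indecomposable preinjectives, so $\X$ is precovering. The Auslander-Reiten sequences of the preinjective component show that (b) holds. However, a non-split extension of the simple injective by the simple projective is regular, so (a) fails.
\end{remark}

\section{Example}\label{sec_example}

Let $k=\mathbb C$ and let $d\geq1$ be arbitrary. Grade $R=k[x_0,\dots,x_d]$ by $\deg x_0=d+1$ and $\deg x_i=1$ for $i\geq1$, and put $\ell=2d+1$. Let $\mathcal A$ be the category of finitely generated graded $R$-modules modulo those of finite length, and let $\OO(n)$ be the image of $R(n)$. In this section, $\Hom$ and $\Ext$ are taken in $\mathcal A$.

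We recall the following from \cite[Section 2]{AKO}. We have
\[\Hom(\OO(m),\OO(n))=R_{n-m},\qquad\Ext^d(\OO(m),\OO(n))=DR_{m-n-\ell},\]
and all other extension groups between these objects vanish. Serre duality holds in the form $D\Ext^i(M,N)\cong\Ext^{d-i}(N,M(-\ell))$. The object $T=\OO\oplus\cdots\oplus\OO(\ell-1)$ is tilting, so $\mathcal A$ is derived equivalent to $\Phi=\End T$.

For $M\in\mathcal A$, put $\Gamma(M)=\bigoplus_n\Hom(\OO(-n),M)$. Let $p$ be the image of $R/(x_1,\dots,x_d)$. Then $\Gamma(p)=k[x_0^{\pm1}]$ and $\Ext^{>0}(\OO(n),p)=0$. By Serre duality, $\Ext^i(p,\OO(n))\neq0$ if and only if $i=d$ and $d+1$ divides $n+\ell$. The Koszul resolution of $p$ has a sum of copies of $\OO(-i)$ in degree $i$, for $0\leq i\leq d$. It gives $\End p=k$ and $\Ext^{>0}(p,p)=0$. Hence
\[\X=\add\{p,\ \OO(n)\mid n\geq0\}\ \subseteq\ \C=\add\{p,\ \OO(n)\mid n\in\mathbb Z\}\]
are $d$-rigid. Since $\Ext^{>0}(T,\X)=0$, the functor $\Hom(T,-)$ identifies $\X$ with an additive subcategory of $\mmod\Phi$. It preserves extension groups and exact sequences with terms in $\X$.

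\begin{proposition}
The subcategory $\X$ is closed under $d$-extensions.
\end{proposition}

\begin{proof}
Let $\eta\in\Ext^d(X,Y)$ with $X,Y\in\X$. Since $\Ext^d(\X,p)=0$, we may split off the summands $p$ of $Y$. Each non-zero $f:p\to X$ is a split monomorphism. So, after splitting off summands of $X$ on which $\eta$ vanishes, we may assume that $\eta f\neq0$ for all such $f$.

Consider the graded submodule $U=\{f\in\Gamma(X)\mid\eta f=0\}$. For $n\gg0$ we have $U_n=\Gamma(X)_n$, since $\Ext^d(\OO(-n),Y)=0$. We claim that $U_n=0$ for $n\ll0$. For such $n$, a non-zero morphism $\OO(-n)\to X$ has the form $fs$, with $s:\OO(-n)\to p$ and $f:p\to X$ non-zero. The map $\Ext^d(s,Y)$ is dual to
\[\Hom(Y(\ell),\OO(-n))\to\Hom(Y(\ell),p).\]
Using powers of $x_0$, we see that this is surjective for $n\ll0$. So $\eta fs\neq0$, which proves the claim.

Thus $U$ is finitely generated, and its image in $\mathcal A$ is $X$. As $x_0$ is not a zero divisor on $U$, it has projective dimension at most $d$. Its minimal graded free resolution gives an exact sequence in $\mathcal A$,
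\[\beta:\ 0\to B_{d+1}\to\cdots\to B_1\xrightarrow{a}B_0=X\to0.\]
Here $B_1,\dots,B_{d+1}$ are sums of objects $\OO(n)$, the morphisms between them are radical, and $\eta a=0$. For a summand $Z=\OO(n)$ of $B_{d+1}$, take $W=\OO(n+\ell)$ and a generator $\epsilon$ of $\Ext^d(W,Z)=k$. Condition (i) of Lemma \ref{lem_split} holds because $\Ext^d(W,p)=0$ and $\Ext^d(W,\OO(m))=0$ for $m>n$. Condition (ii) holds by the definition of $U$. So $B_{d+1}$ is a summand of $Y$, and it remains to show that $B_1,\dots,B_d\in\X$.

Suppose that $1\leq i\leq d$ and $B_{i+1}\in\X$, but $B_i$ has a summand $\OO(n)$ with $n<0$. The projection $B_i\to\OO(n)$ vanishes on the image of $B_{i+1}$. By \eqref{eq_contra}, it factors through $B_i\to B_{i-1}$. For $i\geq2$, this is impossible because that morphism is radical. For $i=1$, it is impossible because $\OO(n)$ is not a summand of $X$. Descending induction on $i$ completes the proof.
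\end{proof}

So $\X$ satisfies Setup \ref{setup}, and both alternatives of Theorem \ref{thm_finite} occur in it.

First let $X=\OO(n)$ with $n\geq\ell$. Then $\Ext^d(X,\OO(n-\ell))\neq0$, and
\[(x_0,\dots,x_d):\ \OO(n-d-1)\oplus\OO(n-1)^d\to\OO(n)\]
is right almost split in $\X$. Hence the sequence $\xi$ ending at $X$ lies in $\X$.

Now let $X=p$, so that again $\Ext^d(X,\X)\neq0$. A morphism $g:W\to p$ in $\X$ which is not a split epimorphism vanishes on the summands $p$ of $W$. If $n$ is a large multiple of $d+1$, then $\OO(n)$ has no non-zero morphisms to the other summands of $W$. So a non-zero morphism $\OO(n)\to p$ does not factor through $g$. Hence $\X$ has no right almost split morphism ending at $p$, and by Corollary \ref{cor_precover} it is not precovering. Theorem \ref{thm_exist} still gives a $d$-Auslander-Reiten sequence in $\Xh$ ending at $p$. By Theorem \ref{thm_finite}, its other $d+1$ terms are all infinite dimensional.

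\begin{thebibliography}{99}
\bibitem{AKO} D. Auroux, L. Katzarkov and D. Orlov, \emph{Mirror symmetry for weighted projective planes and their noncommutative deformations}, Ann. of Math. 167 (2008), 867--943.
\bibitem{AS} M. Auslander and S. O. Smal\o, \emph{Almost split sequences in subcategories}, J. Algebra 69 (1981), 426--454.
\bibitem{BEE} L. Bican, R. El Bashir and E. Enochs, \emph{All modules have flat covers}, Bull. London Math. Soc. 33 (2001), 385--390.
\bibitem{CB} W. Crawley-Boevey, \emph{Locally finitely presented additive categories}, Comm. Algebra 22 (1994), 1641--1674.
\bibitem{EB} R. El Bashir, \emph{Covers and directed colimits}, Algebr. Represent. Theory 9 (2006), 423--430.
\bibitem{En} H. Enomoto, \emph{Classifications of exact structures and Cohen-Macaulay-finite algebras}, Adv. Math. 335 (2018), 838--877.
\bibitem{FN} Z. Fazelpour and A. Nasr-Isfahani, \emph{The rigidity of filtered colimits of $n$-cluster tilting subcategories}, arXiv:2406.13244.
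\bibitem{F} F. Fedele, \emph{$d$-Auslander-Reiten sequences in subcategories}, Proc. Edinb. Math. Soc. 63 (2020), 342--373.
\bibitem{HHZ} J. He, J. He and P. Zhou, \emph{Higher Auslander-Reiten sequences via morphisms determined by objects}, arXiv:2111.06522.
\bibitem{HHZZ} J. He, J. Hu, D. Zhang and P. Zhou, \emph{On the existence of Auslander-Reiten $n$-exangles in $n$-exangulated categories}, arXiv:2110.02476.
\bibitem{I} O. Iyama, \emph{Higher-dimensional Auslander-Reiten theory on maximal orthogonal subcategories}, Adv. Math. 210 (2007), 22--50.
\bibitem{I2} O. Iyama, \emph{Cluster tilting for higher Auslander algebras}, Adv. Math. 226 (2011), 1--61.
\bibitem{J} G. Jasso, \emph{$n$-abelian and $n$-exact categories}, Math. Z. 283 (2016), 703--759.
\bibitem{K} M. Kleiner, \emph{Approximations and almost split sequences in homologically finite subcategories}, J. Algebra 198 (1997), 135--163.
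\bibitem{KP} M. Kleiner and E. Perez, \emph{Computation of almost split sequences with applications to relatively projective and prinjective modules}, Algebr. Represent. Theory 6 (2003), 251--284.
\bibitem{Kr2} H. Krause, \emph{A short proof for Auslander's defect formula}, Linear Algebra Appl. 365 (2003), 267--270.
\bibitem{Kr} H. Krause, \emph{Morphisms determined by objects and flat covers}, arXiv:1403.6039.
\bibitem{KS} H. Krause and \O. Solberg, \emph{Applications of cotorsion pairs}, J. London Math. Soc. 68 (2003), 631--650.
\bibitem{Kv} S. Kvamme, \emph{Higher extension closure and $d$-exact categories}, arXiv:2502.21064.
\bibitem{LNP} S. Liu, P. Ng and C. Paquette, \emph{Almost split sequences and approximations}, arXiv:1203.5009.
\end{thebibliography}

\end{document}
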